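\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}

\title{Samelson products and gauge groups of $\PU(p)$-bundles over spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$ and $2\leq i\leq p$, Rea showed that the Samelson products which govern the gauge groups of $\SU(p)$- and $\PU(p)$-bundles over $S^{2i}$ have the same order. We give a shorter proof, based on a factorisation of the identity map of $\PU(p)$ and an induction over the cells of a lens space. As special cases, we recover his classifications of the gauge groups of $\PU(5)$-bundles over $S^4$ and of $\PU(3)$-bundles over $S^6$.
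\end{abstract}

\section{Introduction}

Let $P\to X$ be a principal bundle with structure group $G$. The equivariant automorphisms of $P$ lying over the identity of $X$ form a topological group, the \emph{gauge group} of $P$. One would like to know, for given $G$ and $X$, which bundles have homotopy equivalent gauge groups.

When $G$ is a compact connected Lie group and $X$ is a finite connected complex, only finitely many homotopy types occur, by a theorem of Crabb and Sutherland \cite{CS}. The model for explicit answers is Kono's result \cite{Kono} that the gauge groups of the $\SU(2)$-bundles over $S^4$ with Chern numbers $k$ and $l$ are homotopy equivalent exactly when the greatest common divisors $(12,k)$ and $(12,l)$ agree. Here $12$ is the order of a Samelson product, and later classifications also rest on finding such orders.

For the projective unitary groups, this was done over $S^4$ for $\PU(2)$ in \cite{KKKT} and for $\PU(3)$ in \cite{HKKS}. Rea \cite{Rea} then obtained the following general comparison, whose proof is the subject of this paper.

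\begin{theorem}[Rea]\label{thm:main}
Suppose that $p$ is an odd prime and $2\leq i\leq p$, and choose generators $\delta_i\in\pi_{2i-1}(\SU(p))$ and $\epsilon_i\in\pi_{2i-1}(\PU(p))$. Then their Samelson products with the identity maps,
\[
\langle\delta_i,1\rangle\colon S^{2i-1}\wedge\SU(p)\to\SU(p)
\quad\text{and}\quad
\langle\epsilon_i,1\rangle\colon S^{2i-1}\wedge\PU(p)\to\PU(p),
\]
have the same order.
\end{theorem}

The only earlier proof we know of is that of \cite{Rea}. It starts from Kishimoto and Kono's $p$-local decomposition of $\PU(p)$ into spheres and one non-simply-connected factor \cite{KK08}. The cohomology of this factor is read off from Baum and Browder \cite{BB}, and its suspension is split by a theorem of Cohen \cite{Cohen}. The top cell of the remaining three-cell complex is split off after a further suspension, by comparing several fibrations and using the Steenrod operation $\mathcal P^1$. The Samelson product is then bounded on each piece.

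Our proof, in Section~\ref{sec:samelson}, uses none of these decompositions, nor the cohomology of $\PU(p)$, nor $\mathcal P^1$. Let $L$ be the lens space $S^{2p-1}/C_p$, where $C_p$ is the group of $p$th roots of unity. Given a $C_p$-equivariant map $a\colon S^{2p-1}\to\SU(p)$, the formula
\[
g=a(ge_1)\cdot\bigl(a(ge_1)^{-1}g\bigr)
\]
writes the identity of $\PU(p)$ as the pointwise product of a map factoring through $L$ and a map factoring through $\SU(p)$. The two Samelson products can therefore be compared directly, and only $L$ has to be studied. A single induction over the cells of $L$ (Lemma~\ref{lem:exponent}) both produces $a$ and bounds the contribution of $L$.

Several ingredients come from earlier work. Testing a Samelson product on the factors of a pointwise product is a device of Hasui, Kishimoto, Kono and Sato \cite{HKKS}. Matching an exponent bound, based on \cite{Toda} and \cite{Neis}, against a lower bound from Bott \cite{Bott} is Rea's strategy. The lens space has been used $p$-locally to study commutators in $\PU(p)$ in \cite{HKK,KK09,KT}. Our contribution is the use of the factorisation above, and of the induction, in place of the decompositions.

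In Sections~\ref{sec:invariants} and~\ref{sec:special} we deduce the two classifications of \cite{Rea} from their known counterparts for $\SU(p)$. The notation is explained in Section~\ref{sec:gauge}.

\begin{theorem}[Rea]\label{thm:pu5}
A homotopy equivalence $\cG_{2,k}(\PU(5))\simeq\cG_{2,l}(\PU(5))$ forces $(120,k)=(120,l)$. Conversely, when $(120,k)=(120,l)$, these gauge groups are homotopy equivalent rationally and at each prime.
\end{theorem}

\begin{theorem}[Rea]\label{thm:pu3}
The gauge groups $\cG_{3,k}(\PU(3))$ and $\cG_{3,l}(\PU(3))$ are homotopy equivalent exactly when $(120,k)=(120,l)$.
\end{theorem}

\section{Gauge groups of $\PU(n)$-bundles}\label{sec:gauge}

\subsection{Notation}

Maps and homotopies are based. For a topological group $G$ and maps $\theta\colon S^{2i-1}\to G$ and $f\colon X\to G$, the \emph{Samelson product} $\langle\theta,f\rangle\colon S^{2i-1}\wedge X\to G$ sends $s\wedge x$ to the commutator $[\theta(s),f(x)]=\theta(s)f(x)\theta(s)^{-1}f(x)^{-1}$. For $k\in\Z$ and $g\colon X'\to X$, the definition gives
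\begin{equation}\label{eq:natural}
\langle k\theta,f\rangle\simeq k\langle\theta,f\rangle,
\qquad
\langle\theta,f\circ g\rangle=\langle\theta,f\rangle\circ(1\wedge g).
\end{equation}

Let $2\leq i\leq n$. We regard $\PU(n)$ as $\SU(n)/C_n$, with covering map $q\colon\SU(n)\to\PU(n)$. For a simply-connected complex $X$, covering space theory gives an isomorphism
\begin{equation}\label{eq:cover}
q_*\colon[X,\SU(n)]\xrightarrow{\ \cong\ }[X,\PU(n)].
\end{equation}
Fix a generator $\delta_i$ of $\pi_{2i-1}(\SU(n))\cong\Z$. Signs do not affect orders, so we may take $\epsilon_i=q\circ\delta_i$. We write $\cG_{i,k}(\SU(n))$ and $\cG_{i,k}(\PU(n))$ for the gauge groups of the bundles over $S^{2i}$ with clutching maps $k\delta_i$ and $k\epsilon_i$.

\subsection{Gauge groups as homotopy fibres}

This subsection is needed only for Theorems~\ref{thm:pu5} and~\ref{thm:pu3}. Let $G$ be $\SU(n)$ or $\PU(n)$, and let $\partial$ be the adjoint of $\langle\delta_i,1\rangle$ or $\langle\epsilon_i,1\rangle$, respectively. By Gottlieb \cite{Gottlieb} and Lang \cite[Theorem 2.6]{Lang}, there is a homotopy fibration
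\begin{equation}\label{eq:fibration}
\cG_{i,k}(G)\longrightarrow G\xrightarrow{\ k\partial\ }\Omega_0^{2i-1}G,
\end{equation}
natural with respect to $q$. The order of $\partial$ enters through the following result.

\begin{lemma}[Theriault {\cite[Lemma 3.1]{ThSp2}}; Hamanaka, Kono {\cite[Lemma 3.2]{HK06}}]\label{lem:fibres}
Let $f$ be a map of finite order $m$ from a connected CW-complex to a connected loop space $Y$, and let $(m,k)=(m,l)$. Then the homotopy fibres of $kf$ and $lf$ are homotopy equivalent rationally and at each prime. They are homotopy equivalent integrally if every homotopy group of $Y$ is finite.\qed
\end{lemma}

\section{Samelson products on $\SU(p)$ and $\PU(p)$}\label{sec:samelson}

Fix an odd prime $p$ and $2\leq i\leq p$. Let $P^n=S^{n-1}\cup_p e^n$ be the mod-$p$ Moore space, with pinch map $\nu\colon P^n\to S^n$. Besides Bott periodicity and the basic properties of localisation \cite{HMR}, we use three classical facts.

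\begin{enumerate}
\item[(A)] (Bott \cite{Bott}.) If $t=r+s-1$, the Samelson product of generators of $\pi_{2r-1}(\U(t))$ and $\pi_{2s-1}(\U(t))$ is $(r-1)!\,(s-1)!$ times a generator of $\pi_{2t}(\U(t))\cong\Z/t!$.
\item[(B)] (Serre \cite{Serre}; Toda \cite[Theorem 13.4]{Toda}.) There is a $p$-local equivalence $\SU(p)\simeq_{(p)}S^3\times S^5\times\dots\times S^{2p-1}$. For odd $n\geq3$ and $0<r<2p(p-1)-2$, the group $\pi_{n+r}(S^n)_{(p)}$ is $0$ or $\Z/p$.
\item[(C)] (See Neisendorfer \cite[Theorem 7.1]{Neis}.) The identity of $P^n$ has order $p$ for $n\geq4$. Hence $p\cdot[P^n,Y]=0$ whenever $n\geq3$ and $Y$ is a loop space.
\end{enumerate}

We begin with two observations on Samelson products.

\begin{lemma}\label{lem:lower}
If $k\langle\delta_i,1\rangle$ is trivial, then $p$ divides $k$.
\end{lemma}

\begin{proof}
Put $j=p+2-i$, so that $2\leq j\leq p$. By \eqref{eq:natural}, $k\langle\delta_i,\delta_j\rangle$ is trivial. The inclusion $\SU(p)\to\U(p+1)$ sends $\delta_i$ and $\delta_j$ to generators, so (A) shows that $(p+1)!$ divides $k\,(i-1)!\,(j-1)!$. The last two factorials are prime to $p$.
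\end{proof}

\begin{remark}
The arXiv version of \cite{Rea} applies (A) in $\U(p)$. For $i=p$, this involves a generator of $\pi_1(\U(p))$, which does not come from $\SU(p)$. Working in $\U(p+1)$ covers that case too.
\end{remark}

\begin{lemma}[cf.\ {\cite[Lemmas 3.3 and 3.4]{HKKS}}]\label{lem:product}
Let $f,g\colon X\to G$ have pointwise product $f\cdot g$. If $\langle\theta,f\rangle$ and $\langle\theta,g\rangle$ are trivial, then so is $\langle\theta,f\cdot g\rangle$.
\end{lemma}

\begin{proof}
Let $F_t$ and $F'_t$ be null-homotopies of $\langle\theta,f\rangle$ and $\langle\theta,g\rangle$. Since $[u,vw]=[u,v]\,v\,[u,w]\,v^{-1}$ in any group, $s\wedge x\mapsto F_t(s\wedge x)\,f(x)\,F'_t(s\wedge x)\,f(x)^{-1}$ is a null-homotopy of $\langle\theta,f\cdot g\rangle$.
\end{proof}

We turn to the lens space. Give $L^\infty=S^\infty/C_p=K(\Z/p,1)$ its usual cell structure, with one cell in each dimension, and let $L^m$ be the $m$-skeleton. Then $L^1=S^1$, $L^2=P^2$ and $L^{2p-1}=L$, and $L^m/L^{m-2}\simeq P^m$ for even $m\geq2$. With $\Z/p$ coefficients, the cellular differentials vanish, and
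\[
H^*(L^\infty;\Z/p)=\Lambda(x)\otimes\Z/p\,[y],\qquad |x|=1,\quad |y|=2,
\]
where $x$ and $y$ are primitive for the multiplication $\mu$ of $K(\Z/p,1)$.

\begin{lemma}\label{lem:moore}
For $1\leq m\leq2p-1$, there is a map $w_m\colon P^{m+2}\to\Sigma^2L^m$ inducing an isomorphism on $H_{m+2}(-;\Z/p)$.
\end{lemma}

\begin{proof}
Take $w_1=\nu$, and let $w_2$ be the identity. Suppose that $w_m$ is given and $m+2\leq2p-1$. Taking $\mu$ to be cellular, define $w_{m+2}$ as the composite
\[
P^{m+4}\longrightarrow P^{m+2}\wedge P^2\xrightarrow{\ w_m\wedge1\ }\Sigma^2L^m\wedge L^2\longrightarrow\Sigma^2(L^m\times L^2)\xrightarrow{\ \Sigma^2\mu\ }\Sigma^2L^{m+2}.
\]
Here $P^{m+2}\wedge P^2$ is the cofibre of $p$ times the identity of $P^{m+3}$, so it is equivalent to $P^{m+3}\vee P^{m+4}$ by (C), and the first map is the inclusion of a summand. The third map is the usual homotopy section of the collapse from a suspended product to the suspended smash product.

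The first three maps are isomorphisms on $H_{m+4}(-;\Z/p)\cong\Z/p$. For the last, write $m=2r+e$ with $e\in\{0,1\}$. The coefficient of $x^ey^r\otimes y$ in $\mu^*(x^ey^{r+1})$ is $r+1$, and $0<r+1<p$, so it too induces an isomorphism.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:exponent}
Let $Y$ be a loop space with $p\cdot\pi_j(Y)=0$ for all odd $j$ such that $3\leq j\leq2p+1$. Then $p\cdot[\Sigma^2L,Y]=0$.
\end{lemma}

\begin{proof}
Let $f\in[\Sigma^2L,Y]$, and let $f_m$ be its restriction to $\Sigma^2L^m$. We show that $pf_m=0$ for $0\leq m\leq2p-1$ by induction, the case $m=0$ being trivial.

If $pf_{m-1}=0$, then $pf_m=\gamma\circ c$ for some $\gamma\in\pi_{m+2}(Y)$, where $c\colon\Sigma^2L^m\to S^{m+2}$ is the collapse to the top cell. By Lemma~\ref{lem:moore}, $c\circ w_m$ is homotopic to $\nu$ followed by a map of degree $d$ prime to $p$. Since $Y$ is a loop space, $w_m^*$ is a homomorphism, so (C) gives
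\[
\nu^*(d\gamma)=w_m^*(pf_m)=p\,w_m^*(f_m)=0.
\]
The cofibration sequence of $P^{m+2}$ shows that the kernel of $\nu^*$ is $p\cdot\pi_{m+2}(Y)$. Thus $d\gamma$, and hence $\gamma$, is divisible by $p$.

If $m$ is odd, then $\gamma=0$ by hypothesis. If $m$ is even, then $c$ factors as
\[
\Sigma^2L^m\longrightarrow\Sigma^2(L^m/L^{m-2})\simeq P^{m+2}\xrightarrow{\ \nu\ }S^{m+2},
\]
and $\gamma\circ\nu=0$. In both cases, $pf_m=\gamma\circ c=0$.
\end{proof}

We apply Lemma~\ref{lem:exponent} twice.

\begin{lemma}\label{lem:upper}
The abelian group $[S^{2i-1}\wedge L,\PU(p)]_{(p)}$ is annihilated by $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, this group is $[\Sigma^2L,Y]$ for $Y=\Omega^{2i-3}(\SU(p)_{(p)})$. If $j\leq2p+1$ is odd, then $j+2i-3$ is even and at most $4p-2$. By (B), $\pi_j(Y)$ is therefore a sum of groups $\pi_{n+r}(S^n)_{(p)}$ with $n\geq3$ odd and $0<r\leq4p-5$. Since $4p-5<2p(p-1)-2$ for $p\geq3$, these are annihilated by $p$, and Lemma~\ref{lem:exponent} applies.
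\end{proof}

\begin{lemma}\label{lem:factor}
There are maps $\rho\colon\PU(p)\to L$, $\alpha\colon L\to\PU(p)$ and $h\colon\PU(p)\to\SU(p)$ such that the identity of $\PU(p)$ equals the pointwise product $(\alpha\circ\rho)\cdot(q\circ h)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:exponent} with $Y=\BU$ and Bott periodicity give $p\cdot\widetilde K(L)=0$, a fact also contained in Kambe's calculation \cite{Kambe}. The vector bundle $(S^{2p-1}\times\C^p)/C_p\to L$, where $C_p$ acts by scalars on both factors, is the sum of $p$ copies of a line bundle. It is therefore stably trivial, and hence trivial, because its rank is $p$ and $\dim L<2p$.

An orthonormal frame of this bundle is a map $a\colon S^{2p-1}\to\U(p)$ such that
\[
a(\zeta z)=\zeta\,a(z)\qquad\text{for all }\zeta\in C_p.
\]
As $\zeta^p=1$, the function $\det a$ is $C_p$-invariant. Dividing the first column of $a$ by $\det a$, we may assume that $a$ takes values in $\SU(p)$. Multiplying by a constant matrix, we may also assume that $a(e_1)=I$, where $e_1=(1,0,\dots,0)$ is the basepoint.

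Writing square brackets for $C_p$-orbits, put
\[
\rho[g]=[ge_1],\qquad\alpha[z]=[a(z)],\qquad h[g]=a(ge_1)^{-1}g
\]
for $g\in\SU(p)$ and $z\in S^{2p-1}$. These maps are based and, by equivariance, well defined. Finally, $\alpha(\rho[g])\cdot q(h[g])=[a(ge_1)\,a(ge_1)^{-1}g]=[g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $q$ is a homomorphism, $q\circ\langle k\delta_i,1\rangle=\langle k\epsilon_i,q\rangle$. By \eqref{eq:natural} and \eqref{eq:cover}, $k\langle\delta_i,1\rangle$ is therefore trivial exactly when $\langle k\epsilon_i,q\rangle$ is. So we must show, for every $k\in\Z$, that $\langle k\epsilon_i,1\rangle$ is trivial if and only if $\langle k\epsilon_i,q\rangle$ is trivial. The ``only if'' direction is immediate from \eqref{eq:natural}.

Suppose that $\langle k\epsilon_i,q\rangle$ is trivial. We claim that the element $\langle k\epsilon_i,\alpha\rangle=k\langle\epsilon_i,\alpha\rangle$ of the abelian group $[S^{2i-1}\wedge L,\PU(p)]$ is zero, and we check this at each prime. At $p$, it follows from Lemma~\ref{lem:upper}, since $p$ divides $k$ by Lemma~\ref{lem:lower}. At any other prime, the covering $\kappa\colon S^{2p-1}\to L$ is a homology equivalence, so $1\wedge\kappa$ is a homotopy equivalence and it suffices to see that $\langle k\epsilon_i,\alpha\circ\kappa\rangle$ is trivial. This holds by \eqref{eq:natural}, because $\alpha\circ\kappa$ lifts through $q$. The claim follows.

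By \eqref{eq:natural}, both $\langle k\epsilon_i,\alpha\circ\rho\rangle$ and $\langle k\epsilon_i,q\circ h\rangle$ are now trivial. Hence so is $\langle k\epsilon_i,1\rangle$, by Lemmas~\ref{lem:product} and~\ref{lem:factor}.
\end{proof}

\section{Universal covers of $\PU(n)$-gauge groups}\label{sec:invariants}

To tell $\PU(n)$-gauge groups apart, Rea compares particular homotopy invariants with those of $\SU(n)$-gauge groups. In the cases at hand, one can compare the homotopy types themselves. The splitting of a circle factor used below appears for $\PU(3)$ in \cite{HKKS}.

\begin{lemma}\label{lem:converse}
Suppose that $\pi_{2i+1}(\SU(n))$ is $0$ or $\Z$. If $\cG_{i,k}(\PU(n))\simeq\cG_{i,l}(\PU(n))$, then $\cG_{i,k}(\SU(n))\simeq\cG_{i,l}(\SU(n))$.
\end{lemma}

\begin{proof}
By \eqref{eq:fibration} and the five lemma, the map $\cG_{i,k}(\SU(n))\to\cG_{i,k}(\PU(n))$ is an isomorphism on $\pi_j$ for $j\geq2$. The universal covers of the two identity components thus have a common homotopy type $W_k$. All components of a topological group are homeomorphic, so the hypothesis gives $W_k\simeq W_l$.

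Since $\SU(n)$ is $2$-connected, \eqref{eq:fibration} also shows that $\cG_{i,k}(\SU(n))$ has $\pi_0\cong\pi_{2i}(\SU(n))$ and $\pi_1\cong\pi_{2i+1}(\SU(n))$. Let $T$ be a point or a circle, according as the latter group is $0$ or $\Z$, and choose a map $T\to\cG_{i,k}(\SU(n))$ which is an isomorphism on $\pi_1$. Multiplying it by the covering projection gives a homotopy equivalence from $T\times W_k$ to the identity component. Hence
\[
\cG_{i,k}(\SU(n))\simeq\pi_{2i}(\SU(n))\times T\times W_k,
\]
and only the last factor depends on $k$.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{$\PU(5)$-bundles over $S^4$}

For $\SU(5)$, the product $\langle\delta_2,1\rangle$ has order $120$ by Theriault \cite{ThSU5}, and $\cG_{2,k}(\SU(5))\simeq\cG_{2,l}(\SU(5))$ implies $(120,k)=(120,l)$ by Hamanaka and Kono \cite[Theorem 1.2]{HK06}.

\begin{proof}[Proof of Theorem~\ref{thm:pu5}]
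Since $\pi_5(\SU(5))\cong\Z$, Lemma~\ref{lem:converse} gives the first assertion. By Theorem~\ref{thm:main}, $\langle\epsilon_2,1\rangle$ has order $120$, so \eqref{eq:fibration} and Lemma~\ref{lem:fibres} give the second.
\end{proof}

\subsection{$\PU(3)$-bundles over $S^6$}

For $\SU(3)$, the product $\langle\delta_3,1\rangle$ has order $120$, and $\cG_{3,k}(\SU(3))\simeq\cG_{3,l}(\SU(3))$ implies $(120,k)=(120,l)$. Both results are due to Hamanaka and Kono \cite{HK07}.

\begin{proof}[Proof of Theorem~\ref{thm:pu3}]
Since $\pi_7(\SU(3))=0$ by \cite{MT}, Lemma~\ref{lem:converse} shows that the condition is necessary. By Theorem~\ref{thm:main}, $\langle\epsilon_3,1\rangle$ has order $120$. Every homotopy group of $\Omega_0^5\PU(3)$ is finite, so \eqref{eq:fibration} and Lemma~\ref{lem:fibres} show that the condition is sufficient.
\end{proof}

\end{document}
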